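\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sph}{{\mathbb{S}^n}}
\newcommand{\sph}{{\mathbb{S}^{n-1}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dvg}{div}

\begin{document}

\title{Constant $Q$-curvature metrics with a non-radial singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

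\begin{abstract}
For $n\geq3$, K\"onig and Laurain showed that a finite-volume solution to $(-\Delta)^{n/2}u=e^{nu}$ on $\R^n\setminus\{0\}$ is described near $0$ and $\infty$ by two polynomials and a logarithmic term, and that suitable radial data can be prescribed together with the volume. We remove the symmetry assumption for every volume in their range which is not an integer multiple of the spherical volume $\Lambda_1$. None of these multiples can be added to the statement: we construct data for which $k\Lambda_1$ is not attained, in all dimensions if $k\leq3$ and in all large dimensions for every other $k$. The main tool is a compactness theorem which covers essential singularities. We also prove a conjecture of K\"onig and Laurain on polynomials and use it to sharpen their classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$. We study which singularities and which volumes occur among the solutions to
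\begin{equation}\label{liouville}
(-\Delta)^{n/2}u=e^{nu}\quad\text{on }\R^n\setminus\{0\},\qquad \Lambda:=\int_{\R^n}e^{nu}\diff x<\infty.
\end{equation}
Here $u\in L^1_{\rm loc}(\R^n)$, with $(1+|x|)^{-2n}u\in L^1(\R^n)$ if $n$ is odd, and the equation is tested against $C_c^\infty(\R^n\setminus\{0\})$. Geometrically, $e^{2u}|\diff x|^2$ is a metric of $Q$-curvature one and volume $\Lambda$ on the twice punctured sphere.

We write $\N=\{1,2,\dots\}$, $x^*=x/|x|^2$, $\Lambda_1=(n-1)!\,|\Sph|$ and $\gamma_n=\Lambda_1/2$. To a solution $u$ we associate the potential
\[ v(x):=\frac1{\gamma_n}\int_{\R^n}\ln\left(\frac{1+|y|}{|x-y|}\right)e^{nu(y)}\diff y. \]

\subsection{Overview of the problem}

Among the solutions without singularity, those coming from the round sphere are singled out by their growth.

\begin{theoremA}[\cite{Lin,Ma,JMMX,Hy2}]
Let $u$ solve $(-\Delta)^{n/2}u=e^{nu}$ on all of $\R^n$, with $\Lambda<\infty$ and $u=o(|x|^2)$ at infinity. Then $e^{nu}=(n-1)!\big(\frac{2\lambda}{1+\lambda^2|x-x_0|^2}\big)^n$ for some $\lambda>0$ and $x_0\in\R^n$. In particular $\Lambda=\Lambda_1$.
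\end{theoremA}

The other entire solutions behave like a polynomial at infinity. Call a polynomial $p$ \emph{coercive} if $\deg p\leq n-1$ and $p(x)\to-\infty$ as $|x|\to\infty$. By \cite{WY,HM,Hy1}, every coercive polynomial occurs, with any volume in $(0,\Lambda_1)$. Logarithmic singularities were studied by Hyder, Mancini and Martinazzi \cite{HMM}, and general ones by K\"onig and Laurain.

\begin{theoremB}[{\cite[Theorem 1.1]{KL}}]
For every solution $u$ to \eqref{liouville} there are $\beta\in\R$ and polynomials $p,q$, bounded above and of degree at most $n-1$, such that $u=v+f$, where
\begin{equation}\label{def f}
f(x):=p(x)+q(x^*)+\beta\ln|x|.
\end{equation}
The quotient $v(x)/\ln|x|$ tends to $0$ at the origin and to $-\Lambda/\gamma_n$ at infinity.
\end{theoremB}

We say that $u$ is \emph{of type} $(p,q,\beta)$ if $u-v-f$ is constant. By Theorem B this is equivalent to
\begin{equation}\label{asymptotics}
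\begin{aligned}
u(x)&=q(x^*)+\beta\ln|x|+o(\ln|x|)&&\text{as }x\to0,\\
u(x)&=p(x)+(\beta-\Lambda/\gamma_n)\ln|x|+o(\ln|x|)&&\text{as }|x|\to\infty.
\end{aligned}
\end{equation}
We call $(p,q,\beta)$ \emph{admissible} if $p$ is coercive and one of the following holds.
\begin{enumerate}
\item[(a)] $q$ is coercive and $\beta\in\R$. In this case we put $\Lambda_*:=\infty$.
\item[(b)] $q\equiv0$ and $\beta>-1$. In this case we put $\Lambda_*:=\Lambda_1(1+\beta)$.
\end{enumerate}

\begin{theoremC}[{\cite[Theorem 1.2]{KL}}]
If $(p,q,\beta)$ is admissible and $p,q$ are radial, then every $\Lambda\in(0,\Lambda_*)$ is the volume of a solution of type $(p,q,\beta)$.
\end{theoremC}

The bound $\Lambda_*$ in case (b) cannot be increased, by the Pohozaev identity for $p=-|x|^2$; see \cite{HMM}. Theorem C is proved by minimization, using a Moser--Trudinger inequality which fails for non-radial functions. Without symmetry the energy is unbounded below as soon as $\Lambda>\Lambda_1$.

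Prescribing a general $p$ in case (b) was proposed in \cite[Section 1.1]{HMM} for the subcritical range $\Lambda<\Lambda_1\min\{1,1+\beta\}$. For \emph{negative} $Q$-curvature, K\"onig and Wang \cite{KW} obtained all volumes without symmetry. For positive curvature, Ghosh and Hyder \cite{GH} studied radial solutions with more general weights, and Jevnikar, Sire and Yang \cite{JSY} obtained supercritical metrics with conical singularities in even dimensions. The latter result requires a retraction of the manifold onto a lower-dimensional closed submanifold, and so does not apply to the sphere.

\subsection{Main results}

We begin by sharpening Theorem B. No coercivity is assumed here.

\begin{theorem}\label{thm asymptotics}
Let $u$ be any solution to \eqref{liouville}. Then there are $c_0,c_\infty\in\R$ and $\alpha>0$ such that the remainders in \eqref{asymptotics} are $c_0+O(|x|^\alpha)$ and $c_\infty+O(|x|^{-\alpha})$, respectively.
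\end{theorem}

The route to this statement was found in \cite[Section 2.3]{KL}, conditionally on a conjecture about polynomials which was verified there in special cases, sufficient for $n=3,4$. We prove the conjecture in Proposition \ref{prop conjecture}.

Our main result removes the symmetry assumption from Theorem C.

\begin{theorem}\label{thm existence}
Let $n\geq3$, let $(p,q,\beta)$ be admissible and let $\Lambda\in(0,\Lambda_*)$. If $\Lambda\notin\Lambda_1\N$, then \eqref{liouville} has a solution of type $(p,q,\beta)$ and volume $\Lambda$.

If $\Lambda=k\Lambda_1$ with $k\in\N$, the same is true under either of the following conditions:
\begin{enumerate}
\item[(i)] $p$ and $q$ are invariant under a closed subgroup of $O(n)$ all of whose orbits in $\sph$ have more than $k$ points;
\item[(ii)] the function \eqref{def f} satisfies $\Delta f<0$ on $\R^n\setminus\{0\}$.
\end{enumerate}
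\end{theorem}

Thanks to (i), this contains Theorem C. Condition (ii) holds, for instance, for every coercive $p$ if $n\in\{3,4\}$, $q$ is radial and $\beta\leq0$.

One would like to have Theorem C for non-radial data with no exceptional volumes at all. This is false, and every multiple of $\Lambda_1$ is a true exception.

\begin{theorem}\label{thm nonexistence}
For every $k\in\N$ there is $n_0(k)$, equal to $3$ if $k\leq3$, with the following property. For all $n\geq n_0(k)$, and in each of the cases (a) and (b), there is an admissible triple with $k\Lambda_1<\Lambda_*$ such that \eqref{liouville} has no solution of this type with volume $k\Lambda_1$.
\end{theorem}

For $k\leq3$ one can take $p=-|x-x_0|^2$ and $q=-|x|^2$ or $q\equiv0$, with suitable $x_0$ and $\beta$. We do not know whether the restriction on the dimension is needed when $k\geq4$.

The proof of Theorem \ref{thm existence} rests on the following compactness theorem.

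\begin{theorem}\label{thm compactness}
Let $(p,q,\beta)$ be admissible and let $u_j$ be solutions of this type whose volumes tend to $\Lambda\in(0,\Lambda_*)$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item There is a solution $u$ of the same type and of volume $\Lambda$ such that $u_j-u\to0$ locally uniformly on $\R^n$.
\item $\Lambda=k\Lambda_1$ and $e^{nu_j}\rightharpoonup\Lambda_1\sum_{i=1}^k\delta_{y_i}$ for distinct points $y_i\in\R^n\setminus\{0\}$.
\end{enumerate}
\end{theorem}

Let us describe the arguments and their sources. Away from $0$ and $\infty$, Theorem \ref{thm compactness} is an alternative of Brezis--Merle type \cite{BM}. The difficulty is to prevent volume from escaping into the singularities. The usual Pohozaev identity does not suffice, because $x\cdot\nabla p$ can be unbounded above for coercive $p$, as for $p=-(x_2-x_1^2)^2-\sum_{i\neq2}x_i^2$. We show that escaping volume must sit near a bounded number of points. Semialgebraic geometry then provides a Lipschitz vector field, adapted to these points, along which $p$ decreases fast.

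For existence we use the barycenter min-max scheme of Djadli and Malchiodi \cite{DM} (see also \cite{Nd}) and Struwe's monotonicity trick \cite{St}. We take barycenters of the sphere of \emph{directions} $\sph$, an idea used near conical points of surfaces in \cite{MR,BaMa}. The required lower bound for the energy is obtained on the dual side, in the spirit of \cite{Be,CL}.

At the volume $k\Lambda_1$, a sign condition decides from which side the volumes of a concentrating sequence approach their limit. This goes back to Chen and Lin \cite{ChLi} for $n=2$; see \cite{NA} for $n=4$. For Theorem \ref{thm nonexistence} we construct functions $f$ with one maximum and one saddle at which the signs are opposite. When $k=1$, this is the situation in which the index count of Chang and Yang \cite{CY} predicts no solution.

\section{Classification results}

\subsection{The integral equation}

We identify a function $0\leq\mu\in L^1(\R^n)$ with the measure $\mu\diff x$ and put
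\[ U_\mu(x):=2n\int_{\R^n}\ln\left(\frac{1+|y|}{|x-y|}\right)\diff\mu(y). \]
If $\mu$ has mass $\rho$, the triangle inequality gives
\begin{equation}\label{U bounds}
-2n\rho\ln^+|x|\leq U_\mu(x)\leq2n\rho\ln(2+|x|)+2n\int\ln^+\frac1{|x-y|}\diff\mu(y).
\end{equation}
Let $f$ be as in Theorem B and $f_\tau:=f+\tau\ln(1+|x|^2)$. The parameter $\tau$ will be needed in Section \ref{sec existence}. We consider the equation
\begin{equation}\label{E}
\mu=E\,e^{nf_\tau+U_\mu},\qquad\int_{\R^n}\mu\diff x=\rho,
\end{equation}
where the constant $E>0$ is part of the unknown. For admissible data we write $\rho_*=\Lambda_*/\Lambda_1$.

For $\tau=0$, the substitution $\mu=e^{nu}/\Lambda_1$, $U_\mu=nv$ identifies solutions to \eqref{E} with solutions to \eqref{liouville} of type $(p,q,\beta)$ and volume $\rho\Lambda_1$. Indeed, $(-\Delta)^{n/2}v=e^{nu}$, and $(-\Delta)^{n/2}f$ is supported at the origin. To see the latter for $q(x^*)$, write it as a constant plus terms $|x|^{-j}Y_l(x/|x|)$, where $1\leq j<n$ and $Y_l$ is a spherical harmonic of degree $l\in\{j,j-2,\dots\}$. The Fourier transform of such a term, multiplied by $|\xi|^n$, is a multiple of the polynomial $|\xi|^jY_l(\xi/|\xi|)$.

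If $\mu$ solves \eqref{E}, its inversion $\bar\mu(x)=|x|^{-2n}\mu(x^*)$ satisfies
\begin{equation}\label{inversion}
U_{\bar\mu}(x)=U_\mu(x^*)-2n\rho\ln|x|.
\end{equation}
Hence it solves \eqref{E} with $(p,q,\beta)$ replaced by $(q,p,2\rho-2-\beta-2\tau)$.

We will often use the following form of the Brezis--Merle estimate.

\begin{lemma}\label{lemma BM}
Let $\int\mu\leq\bar\rho$, $s\geq1$, $0<r\leq1$ and $\mu(B_r(z))\leq\frac1{4s}$. Then
\[ \int_{B_{r/2}(z)}e^{sU_\mu}\diff x\leq\left(\frac{2+|z|}r\right)^C,\qquad C=C(n,s,\bar\rho). \]
\end{lemma}

\begin{proof}
On $B_{r/2}(z)$, \eqref{U bounds} gives $sU_\mu(x)\leq C\ln\frac{2+|z|}r+2ns\int_{B_r(z)}\ln^+\frac1{|x-y|}\diff\mu(y)$. By Jensen's inequality, the exponential of the last term is at most the $\mu$-average over $y\in B_r(z)$ of $1+|x-y|^{-n/2}$. Now integrate in $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm asymptotics}}

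We recall three facts from semialgebraic geometry \cite{BCR,vdD}. Sets defined by polynomial inequalities and quantifiers are semialgebraic. A semialgebraic family of non-empty sets has a semialgebraic selection. Finally, a semialgebraic function $\phi$ on a half-line either vanishes for large $R$, or is eventually $C^1$ with
\begin{equation}\label{puiseux}
\phi(R)\sim cR^a,\qquad R\phi'(R)=(a+o(1))\phi(R)\qquad\text{as }R\to\infty,
\end{equation}
for some $c\neq0$ and $a\in\mathbb Q$. Applied to $\max_{|x|=R}p$, this shows that a coercive polynomial satisfies $p(x)\leq-|x|^a$ for large $|x|$ and some $a>0$.

The next statement contains the conjecture from \cite[Section 2.3]{KL}.

\begin{proposition}\label{prop conjecture}
For every polynomial $q$, the set of $\sigma\in\R$ with $\int_{\R^n\setminus B_1}|x|^\sigma e^{q}\diff x<\infty$ is open.
\end{proposition}

\begin{proof}
Let $d=\deg q$. If $q$ is unbounded above, then by \eqref{puiseux} there are $a>0$ and, for all large $R$, a ball of radius $R^{-d}$ centered on $\partial B_R$ on which $q\geq R^a$. The set is then empty.

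So we may assume $q\leq-1$. Write $q(z^*)=-P(z)/|z|^{2d}$ with a polynomial $P$. The integral equals $\int_{B_1}|z|^{-\sigma-2n}e^{-P(z)/|z|^{2d}}\diff z$. We apply Hironaka's resolution of singularities \cite{Hi}, in the form stated in \cite[Chapter 2]{Wa}. It gives a proper analytic map $\pi$ from a manifold onto a neighborhood of $0$, which is a diffeomorphism outside null sets, with the following property. Around each point there are coordinates $y$ in which $|\pi|^2$, $P\circ\pi$ and $\det D\pi$ are monomials times non-vanishing functions.

On a small coordinate cube the transformed integrand is therefore comparable to
\[ \prod_i|y_i|^{c_i-\sigma a_i}\,\exp\Big(-\theta(y)\prod_i|y_i|^{-b_i}\Big), \]
where $\theta$ lies between two positive constants. All $b_i$ are non-negative because $q\leq-1$. This function is integrable if and only if $c_i-\sigma a_i>-1$ for every $i$ with $b_i=0$. For necessity, keep the other variables away from zero. For sufficiency, use $e^{-t}\leq C_Nt^{-N}$ with $N$ large. Finitely many cubes cover the preimage of a neighborhood of $0$, so our set is defined by finitely many strict inequalities.
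\end{proof}

\begin{proof}[Proof of Theorem \ref{thm asymptotics}]
We argue as in \cite[Section 2.3]{KL}, for any solution $\mu$ to \eqref{E}. Since $U_\mu\geq0$ on $B_1$, the function $|x|^{n\beta}e^{nq(x^*)}$ is integrable on $B_1$. By Proposition \ref{prop conjecture} it remains so after a small change of $\beta$. As $q$ is bounded above, this gives $e^{nf_\tau}\in L^t(B_1)$ for some $t>1$. By Lemma \ref{lemma BM}, $e^{U_\mu}\in L^s_{\rm loc}$ for all $s<\infty$. Hence $\mu\in L^{t'}(B_1)$ for some $t'>1$, and $U_\mu$ is H\"older continuous near $0$. The same holds for $U_{\bar\mu}$, and \eqref{inversion} gives the expansion at infinity.
\end{proof}

\subsection{A Pohozaev identity}

From now on $(p,q,\beta)$ is admissible. By the preceding proof, each solution to \eqref{E} is $C^1$ away from $0$ and is bounded by a multiple of $e^{nf_\tau}$. The following symmetrized identity is familiar from two-dimensional mean field equations, see e.g. \cite{OS}.

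\begin{lemma}\label{lemma poho}
Let $\mu$ solve \eqref{E}. Let $X$ be a locally Lipschitz vector field such that $X(0)=0$ and $DX$ grows at most polynomially. Then
\begin{equation}\label{poho}
\int\Big(\frac1n\dvg X+X\cdot\nabla f_\tau\Big)\diff\mu=\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\diff\mu(x)\diff\mu(y).
\end{equation}
\end{lemma}

\begin{proof}
If $X$ has compact support in $\R^n\setminus\{0\}$, insert
\[ \nabla\mu(x)=n\mu(x)\Big(\nabla f_\tau(x)-2\int\frac{x-y}{|x-y|^2}\diff\mu(y)\Big) \]
into $\int\dvg(\mu X)\diff x=0$ and symmetrize in $x,y$. In general, multiply $X$ by cutoff functions $\chi_j\to1$ with $|x||\nabla\chi_j|\leq C$. Dominated convergence applies because $(1+|x|)^N(1+|x||\nabla f_\tau|)\in L^1(\mu)$ for all $N$.
\end{proof}

\section{Proof of Theorem \ref{thm compactness}}

\subsection{The behavior near the singularities}

Let $A_R:=\{R/4\leq|x|\leq8R\}$.

\begin{lemma}\label{lemma field}
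Let $p$ be coercive, $N\in\N$ and $L>0$. If $R$ is large enough, then for all $x_1,\dots,x_N\in A_R$ there are $\xi_1,\dots,\xi_N\in\R^n$ with
\[ |\xi_i|\leq R,\qquad|\xi_i-\xi_l|\leq|x_i-x_l|,\qquad\xi_i\cdot\nabla p(x_i)\leq-L\qquad\text{for all }i,l. \]
\end{lemma}

\begin{proof}
The set of $(R,x_1,\dots,x_N)$ for which no such vectors exist is semialgebraic. If $R$ is unbounded on it, then it contains a semialgebraic curve $(R,x_1(R),\dots,x_N(R))$ defined for all large $R$. Put $\eta_i=Rx_i'(R)$. Applying \eqref{puiseux} to the coordinates of $x_i$ and of $x_i-x_l$, we find $C$ such that
\[ |\eta_i|\leq CR,\qquad|\eta_i-\eta_l|\leq C|x_i-x_l| \]
for large $R$. The function $p(x_i(R))$ tends to $-\infty$, so its exponent $a_i$ in \eqref{puiseux} is positive. Thus $\eta_i\cdot\nabla p(x_i)=(a_i+o(1))\,p(x_i)\to-\infty$. For large $R$ the vectors $\xi_i=\eta_i/C$ have all the required properties, a contradiction.
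\end{proof}

\begin{proposition}\label{prop tail}
Given $\bar\rho>0$, there are $C,R_0,\alpha>0$ such that every solution to \eqref{E} with $\rho\leq\bar\rho$ and $|\tau|\leq1$ satisfies $E\leq C$ and
\[ \mu(\{|x|\geq R\})\leq e^{-R^\alpha}\qquad\text{for }R\geq R_0. \]
In case (a), the same bound holds for $\mu(\{|x|\leq1/R\})$.
\end{proposition}

\begin{proof}
All constants below are locally uniform in $\beta$, so the last assertion follows by inversion. The bound on $E$ holds because $U_\mu\geq0$ on $B_1$.

\textit{Step 1. Reduction to finitely many points.} Let $r=R^{-n}$. Choose a maximal family of disjoint balls $B_r(x_1),\dots,B_r(x_N)$ with centers in $A_R$ and mass at least $1/4$. Then $N\leq4\bar\rho$. Put $\Omega=\bigcup_iB_{2r}(x_i)$. By maximality, $\mu(B_r(z))<1/4$ for all $z\in A_R\setminus\Omega$. We cover $A_R\setminus\Omega$ by at most $C(R/r)^n$ balls $B_{r/2}(z)$ centered in this set. Lemma \ref{lemma BM} and $p\leq-|x|^a$ then give
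\begin{equation}\label{residual}
\mu(A_R\setminus\Omega)\leq R^Ce^{-cR^a}.
\end{equation}

\textit{Step 2. Excluding the points.} Suppose $N\geq1$, and let $\xi_i$ be given by Lemma \ref{lemma field}, with $L$ to be chosen. By Kirszbraun's theorem, followed by projection onto $\overline{B_R}$, there is a $1$-Lipschitz field $Y$ with $Y(x_i)=\xi_i$ and $|Y|\leq R$. Fix a cutoff function $0\leq\chi\leq1$ supported in $(1/4,8)$ and equal to $1$ on $[1/2,4]$. Set $X=\chi(|x|/R)Y$.

The Lipschitz constant of $X$ and the function $X\cdot\nabla(f_\tau-p)$ are bounded independently of $R$ and $L$. So \eqref{poho} yields $|\int X\cdot\nabla p\diff\mu|\leq C_0$, with $C_0$ independent of $R$ and $L$. On $\Omega$ we have $Y\cdot\nabla p\leq-L+CR^{n-2}r\leq1-L$. On $A_R\setminus\Omega$ we use \eqref{residual} and $|X\cdot\nabla p|\leq CR^{n-1}$. For large $R$ we obtain
\[ (L-1)\int_\Omega\chi(|x|/R)\diff\mu\leq C_0+1. \]
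If $\Omega$ met $\{R\leq|x|\leq2R\}$, the integral would be at least $1/4$. This is impossible for $L=4C_0+6$. Hence \eqref{residual} bounds $\mu(\{R\leq|x|\leq2R\})$ for all large $R$, and we sum over dyadic annuli.
\end{proof}

\subsection{Quantization}

\begin{lemma}\label{lemma atoms}
Let $\mu_j$ have bounded mass and satisfy \eqref{poho}, with functions $g_j$ in place of $f_\tau$, for all smooth $X$ which vanish at $x_0$ and are supported in a fixed neighborhood of $x_0$. Suppose that $(x-x_0)\cdot\nabla g_j=b+O(|x-x_0|)$ there, uniformly in $j$. If $\mu_j\rightharpoonup\mu_\infty$ locally, then $\mu_\infty(\{x_0\})\in\{0,1+b\}$.
\end{lemma}

\begin{proof}
Take $X=\chi(|x-x_0|/\eps)(x-x_0)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. The integrand on the right of \eqref{poho} is bounded uniformly in $\eps$. It equals $1$ on $B_\eps(x_0)\times B_\eps(x_0)$, and it is $O(\sqrt\eps)$ if one of the two points lies outside $B_{\sqrt\eps}(x_0)$. Thus $m_j=\mu_j(B_\eps(x_0))$ satisfies
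\[ |(1+b)m_j-m_j^2|\leq C\sqrt\eps+C\mu_j(\{\eps\leq|x-x_0|\leq\sqrt\eps\}). \]
Let $j\to\infty$ and then $\eps\to0$.
\end{proof}

Theorem \ref{thm compactness} is the case $\tau_j=0$ of the following statement.

\begin{proposition}\label{prop compactness}
Let $(\mu_j,E_j)$ solve \eqref{E} with $\tau_j\to0$ and $\rho_j\to\rho\in(0,\rho_*)$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item There is a solution $(\mu,E)$ with $\tau=0$ and mass $\rho$ such that $E_j\to E$ and $U_{\mu_j}\to U_\mu$ locally uniformly.
\item $\rho=k\in\N$, $E_j\to0$ and $\mu_j\rightharpoonup\sum_{i=1}^k\delta_{y_i}$ with distinct $y_i\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop tail} we may assume that $E_j\to E\geq0$ and that $\mu_j$ converges weakly to a measure $\mu$ of mass $\rho$. By Lemma \ref{lemma atoms} with $b=0$, each atom of $\mu$ outside the origin has mass $1$. The origin is not an atom. In case (a) this follows from Proposition \ref{prop tail}. In case (b) it follows from Lemma \ref{lemma atoms} with $b=\beta$, since $\rho<1+\beta$.

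Let $D$ be the complement of the finite set of atoms. By Lemma \ref{lemma BM}, $e^{U_{\mu_j}}$ is bounded in $L^s_{\rm loc}(D)$ for every $s<\infty$. Hence $\mu_j/E_j$ is bounded in $L^t_{\rm loc}(D)$ for some $t>1$. If $E=0$, then $\mu(D)=0$ and (2) holds.

Let $E>0$. Near an atom $x_0$, lower semicontinuity would give $\liminf_j U_{\mu_j}(x)\geq-2n\ln|x-x_0|-C$, and then $\rho_j\to\infty$ by Fatou's lemma. So $D=\R^n$. The bound in $L^t_{\rm loc}$ now implies that $U_{\mu_j}\to U_\mu$ locally uniformly, and (1) follows.
\end{proof}

\subsection{The volume of a concentrating sequence}

At integer masses we need a finer expansion. Given a $C^2$ function $g$ and distinct points $y_1,\dots,y_k$, put
\[ g^{(i)}(y):=g(y)-2\sum_{l\neq i}\ln|y-y_l|,\qquad\mathcal L_g:=\sum_{i=1}^ke^{2g^{(i)}(y_i)}\Delta g^{(i)}(y_i). \]
We call $(y_1,\dots,y_k)$ an \emph{equilibrium} of $g$ if $\nabla g^{(i)}(y_i)=0$ for all $i$, that is,
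\begin{equation}\label{equilibrium}
\nabla g(y_i)=2\sum_{l\neq i}\frac{y_i-y_l}{|y_i-y_l|^2}.
\end{equation}
Note that
\begin{equation}\label{laplace gi}
\Delta g^{(i)}(y_i)=\Delta g(y_i)-2(n-2)\sum_{l\neq i}|y_i-y_l|^{-2}.
\end{equation}

\begin{proposition}\label{prop expansion}
Let $0\leq\mu_j\in L^1(\R^n)$ have bounded mass and satisfy $\mu_j=E_je^{ng_j+U_{\mu_j}}$ in an open set $D$, where $E_j\to0$ and $g_j\to g$ in $C^2_{\rm loc}(D)$. Suppose that $\mu_j\rightharpoonup\sum_{i=1}^k\delta_{y_i}$ locally on $\R^n$, with $k\geq0$ distinct points $y_i\in D$. Then these points form an equilibrium of $g$. Moreover, there is $\kappa>0$ such that for every compact $\mathcal K\subset D$ containing them in its interior,
\[ \mu_j(\mathcal K)=k+(\kappa\mathcal L_g+o(1))E_j^{2/n}. \]
\end{proposition}

\begin{proof}
\textit{Step 1. Localization.} By Lemma \ref{lemma BM}, each $\mu_j$ is $C^1$ in $D$, and the sequence is bounded in $L^2_{\rm loc}(D\setminus\{y_1,\dots,y_k\})$. By \eqref{U bounds}, $\mu_j\leq CE_j$ on compact subsets of this set. Fix small disjoint closed balls $B^{(i)}\subset\mathcal K$ centered at $y_i$. The rest of $\mathcal K$ has mass $O(E_j)=o(E_j^{2/n})$. On $B=B^{(i)}$ the equation reads
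\begin{equation}\label{local eq}
\mu_j(x)=E_j'\exp\Big(nh_j(x)-2n\int_B\ln|x-y|\diff\mu_j(y)\Big),
\end{equation}
where $E_j'=E_j\exp\big(2n\int_{\bigcup_l B^{(l)}}\ln(1+|y|)\diff\mu_j\big)$. The ratio $E_j'/E_j$ has a positive limit, independent of $i$. Moreover $h_j\to h:=g^{(i)}$ in $C^2(B)$. Here we use that the part of $\mu_j$ outside the balls tends to zero locally, with uniformly small density near $B$, and that $|x|^{-2}$ is locally integrable.

\textit{Step 2. The profile.} Let $x_j$ be a maximum point of $\mu_j$ in $B$ and $\lambda_j^{-n}=\mu_j(x_j)$. Then $x_j\to y_i$ and $\lambda_j\to0$. The function $\nu_j(z)=\lambda_j^n(1_B\mu_j)(x_j+\lambda_jz)$ is at most $1$ and satisfies, on its support,
\begin{equation}\label{rescaled}
\ln\nu_j(z)=n\big(h_j(x_j+\lambda_jz)-h_j(x_j)\big)+2n\int\ln\frac{|w|}{|z-w|}\diff\nu_j(w).
\end{equation}
The right side has uniformly bounded gradient, and the region $|w|\geq R\geq2|z|$ contributes $O(|z|/R)$ to it. So a subsequence converges locally uniformly to a function $\nu$ with $\ln\nu(z)=2n\int\ln\frac{|w|}{|z-w|}\diff\nu(w)$, and $\ln\nu$ is Lipschitz. By Theorem A, $\nu=(1+c_n|z|^2)^{-n}$, where $c_n$ is determined by $\int\nu=1$. In particular the whole sequence converges.

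Also $m_j:=\mu_j(B)\to1$. Given $\eps>0$, we can therefore choose $R$ such that, for large $j$, the mass of $\nu_j$ is at least $1-\eps$ in $B_R$ and at most $2\eps$ outside. Let $|z|\geq2R\geq1$. The kernel in \eqref{rescaled} is at most $\ln(2R/|z|)$ for $w\in B_R$, and at most $\ln(2|z|)+\ln^+\frac1{|z-w|}$ for all $w$. Hence $\ln\nu_j(z)\leq C-2n(1-3\eps)\ln|z|$. Since $n\geq3$, a small $\eps$ gives
\begin{equation}\label{decay}
\nu_j(z)\leq C(1+|z|)^{-n-5/2}.
\end{equation}
Thus the moments of $\nu_j$ up to order two converge, and $\mu_j=O(\lambda_j^{5/2})$ on $\partial B$.

\textit{Step 3. The mass.} We integrate $\dvg(\mu_jX)$ over $B$, using \eqref{local eq} as in Lemma \ref{lemma poho}. Constant fields give $\int_B\nabla h_j\diff\mu_j\to0$, so $\nabla h(y_i)=0$. Let $\bar x_j=x_j+o(\lambda_j)$ be the center of mass of $1_B\mu_j$. The field $X=x-\bar x_j$ gives
\begin{align*}
m_j(m_j-1)&=\int_B(x-\bar x_j)\cdot\big(\nabla h_j(x)-\nabla h_j(\bar x_j)\big)\diff\mu_j+O(\lambda_j^{5/2})\\
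&=\lambda_j^2\Big(\frac{\Delta h(y_i)}n\int|z|^2\diff\nu+o(1)\Big),
\end{align*}
by \eqref{decay} and dominated convergence. In particular $(m_j-1)\ln\lambda_j\to0$. Evaluating \eqref{local eq} at $x_j$, we find
\[ \lambda_j^{n(2m_j-1)}=E_j'\exp\Big(nh_j(x_j)-2n\int\ln|w|\diff\nu_j(w)\Big). \]
Therefore $\lambda_j^2=(C_n+o(1))e^{2h(y_i)}(E_j')^{2/n}$ with $C_n>0$. Summing over the balls completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm existence}}\label{sec existence}

\subsection{The setting on the sphere}

Fix $\rho_0=\Lambda/\Lambda_1\in(0,\rho_*)$ and put $K=e^{nf}(1+|x|^2)^{-n\rho_0}$. We identify $\R^n\cup\{\infty\}$ with $\Sph$ by stereographic projection. The chordal distance is then
\[ |x-y|_S=\frac{2|x-y|}{\sqrt{(1+|x|^2)(1+|y|^2)}}, \]
and $K\diff x$ has a density in $L^t(\Sph)$ for some $t>1$.

Let $P_n$ be the Paneitz operator of order $n$ on $\Sph$. Let $\mathcal H$ be the space of functions in $H^{n/2}(\Sph)$ with mean zero, normed by $\|w\|^2=(n\Lambda_1)^{-1}\|P_n^{1/2}w\|_2^2$. We use two standard facts, see \cite{Be,KL}. The map $w\mapsto e^w$ takes weakly convergent sequences in $\mathcal H$ to convergent sequences in every $L^s(\Sph)$, $s<\infty$. The Green's function of $P_n$ is $-\gamma_n^{-1}\ln|x-y|_S$, up to an additive constant.

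Consequently, if a probability measure $\nu$ has a density in some $L^t(\Sph)$, $t>1$, then the functional $w\mapsto\int w\diff\nu$ is represented by $G\nu\in\mathcal H$, where
\begin{equation}\label{green}
G\nu=C_n-2n\int\ln|\cdot-y|_S\diff\nu(y),\qquad\|G\nu\|^2=C_n-2n\iint\ln|x-y|_S\diff\nu\diff\nu.
\end{equation}
For $w\in\mathcal H$ define
\[ J_\rho(w):=\frac{\|w\|^2}{2\rho}-\ln\int_{\R^n}Ke^w\diff x,\qquad\nu_w:=\frac{Ke^w}{\int_{\R^n}Ke^w\diff x}. \]
The functional $J_\rho$ is smooth, weakly lower semicontinuous and non-increasing in $\rho$. Its gradient is $w/\rho-G\nu_w$, and $w\mapsto G\nu_w$ is compact. By \eqref{green}, if $w$ is a critical point, then $\rho\nu_w$ solves \eqref{E} with $\tau=\rho-\rho_0$.

\subsection{Low energy and concentration of directions}

Let $\sigma_w$ be the image of $\nu_w$ under the map $x\mapsto x/|x|\in\sph$.

\begin{lemma}\label{lemma lower}
Let $0<\rho<\rho_*$, $0<\theta<1/\rho$ and $\delta>0$. There is $L>0$ such that $J_\rho(w)\geq-L$ whenever $\sigma_w(B_\delta(\omega))\leq\theta$ for all $\omega\in\sph$.
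\end{lemma}

\begin{proof}
Write $\nu=\nu_w$. We have $\ln\int Ke^w=\int w\diff\nu-\int\ln(\nu/K)\diff\nu$ and $\int w\diff\nu\leq\frac1{2\rho}\|w\|^2+\frac\rho2\|G\nu\|^2$. Hence
\begin{equation}\label{dual}
J_\rho(w)\geq\int\ln\frac\nu K\diff\nu+n\rho\iint\ln|x-y|_S\diff\nu\diff\nu-C.
\end{equation}
We identify $x=e^t\omega$ with the point $(t,\omega)$ of the cylinder $Z=\R\times\sph$, and let $D$ be the Euclidean distance of $\R^{n+1}$ restricted to $Z$. For $y=e^{t'}\omega'$,
\[ |x-y|_S^2=\frac{2\cosh(t-t')-2+|\omega-\omega'|^2}{\cosh t\,\cosh t'}\geq\frac{D(x,y)^2}{\cosh t\,\cosh t'}. \]
Put $V(x)=n\rho\int\ln^+\frac1{D(x,y)}\diff\nu(y)$. By \eqref{dual} and Jensen's inequality,
\[ J_\rho(w)+C\geq\int\Big(\ln\frac\nu K-V-n\rho\ln\cosh t\Big)\diff\nu\geq-\ln\int_ZKe^{nt}(\cosh t)^{n\rho}e^V\diff t\diff\omega. \]
Because $\rho<\rho_*$, we have $Ke^{nt}(\cosh t)^{n\rho}\leq Ce^{-c|t|}$. Every ball of radius $\delta$ in $Z$ has $\nu$-mass at most $\theta$, and $D^{-n\rho\theta}$ is locally integrable on $Z$. As in Lemma \ref{lemma BM}, the integrals of $e^V$ over balls of radius $\delta/2$ are therefore uniformly bounded. Summing over a covering of $Z$ gives the claim.
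\end{proof}

Let $\mathcal B_k$ be the set of probability measures on $\sph$ supported in at most $k$ points. Let $\mathcal B_k^\delta$ be the set of those supported in a union of $k$ closed balls of radius $4\delta$. Both carry the weak topology. The next lemma is essentially known \cite{BC,DM}; we include a short proof.

\begin{lemma}\label{lemma bary}
The space $\mathcal B_k$ is not contractible. For small $\delta>0$ there is a continuous retraction $\Pi:\mathcal B_k^\delta\to\mathcal B_k$.
\end{lemma}

\begin{proof}
By polynomial interpolation, the moments of degree at most $2k$ separate the elements of $\mathcal B_k$. They embed $\mathcal B_k$ as a compact semialgebraic subset of a Euclidean space. Such a set is triangulable \cite{BCR}, hence a retract of a neighborhood. For small $\delta$ this neighborhood contains the moments of all elements of $\mathcal B_k^\delta$, which gives $\Pi$.

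The open subset $\mathcal B_k\setminus\mathcal B_{k-1}$ is a manifold of dimension $N=kn-1$, while $\dim\mathcal B_{k-1}\leq N-2$. So every $(N-1)$-simplex of the triangulation is a face of exactly two $N$-simplices. The sum of all $N$-simplices is then a non-zero class in $H_N(\mathcal B_k;\mathbb Z_2)$.
\end{proof}

\subsection{The variational argument}

\begin{proof}[Proof of Theorem \ref{thm existence}]
\textit{Step 1. Minimization.} Suppose that $p,q$ are invariant under a closed subgroup of $O(n)$ whose orbits in $\sph$ have at least $N>\rho_0$ points. This covers condition (i), and also the case $\rho_0<1$, with the trivial group.

By compactness there is $\delta>0$ such that each orbit contains $N$ points at mutual distance at least $2\delta$. So invariant functions satisfy $\sigma_w(B_\delta(\omega))\leq1/N$ for all $\omega$. By Lemma \ref{lemma lower}, $J_\rho$ is bounded below on them for some $\rho>\rho_0$. Hence $J_{\rho_0}$ is coercive on the invariant subspace and has a minimizer there. Its gradient at the minimizer is invariant, so it vanishes. This gives the desired solution.

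\textit{Step 2. A map on the low sublevels.} Now let $k<\rho_0<k+1$ with $k\in\N$. Choose
\[ k<\rho_-<\rho_0<\rho_+<\min\{k+1,\rho_*\},\qquad\frac1{k+1}<\theta<\frac1{\rho_+}. \]
Take $\delta$ from Lemma \ref{lemma bary}, and $L$ from Lemma \ref{lemma lower} for $\rho_+,\theta,\delta$. Let $0\leq\chi\leq1$ be continuous, equal to $1$ on $[0,\delta]$ and to $0$ on $[2\delta,\infty)$. Put
\[ \psi_w(\omega):=\Big(\int\chi(|\omega-\omega'|)\diff\sigma_w(\omega')-\theta\Big)^+. \]
If $J_{\rho_+}(w)<-L$, then $\psi_w\not\equiv0$. We normalize it to a probability measure $\Psi(w)$ on $\sph$, which depends continuously on $w$. Since $(k+1)\theta>1$, the set $\{\psi_w>0\}$ does not contain $k+1$ points at mutual distance at least $4\delta$. Thus $\Psi(w)\in\mathcal B_k^\delta$.

\textit{Step 3. Test functions.} Let $\eta_\lambda$ be a standard mollifier supported in $B_\lambda$. For $\sigma=\sum_it_i\delta_{\omega_i}\in\mathcal B_k$ put $\nu=\sigma*\eta_\lambda$ and $w_\sigma=\rho_-G\nu$. The map $\sigma\mapsto w_\sigma$ is continuous. By Jensen's inequality, \eqref{green} and $\sum_it_i^2\geq1/k$,
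\[ J_{\rho_-}(w_\sigma)\leq\int\ln\frac\nu K\diff\nu-\frac{\rho_-}2\|G\nu\|^2\leq n\Big(1-\frac{\rho_-}k\Big)\ln\frac1\lambda+C. \]
This tends to $-\infty$ as $\lambda\to0$, uniformly in $\sigma$. In particular $\int Ke^{w_\sigma}\to\infty$. On the other hand, for small $\lambda$ we have $w_\sigma(x)\leq C$ whenever $\dist(x/|x|,\supp\sigma)\geq\delta$.

We can therefore fix $\lambda$ such that, for all $\sigma$, we have $J_{\rho_-}(w_\sigma)\leq-L-1$ and $\sigma_{w_\sigma}$ has mass at most $\theta$ outside the $\delta$-neighborhood of $\supp\sigma$. Then $\Psi(w_\sigma)$ is supported within distance $3\delta$ of $\supp\sigma$. Hence $\Pi((1-t)\Psi(w_\sigma)+t\sigma)$ is a homotopy from $\sigma\mapsto\Pi(\Psi(w_\sigma))$ to the identity of $\mathcal B_k$.

\textit{Step 4. Min-max.} Let $\Gamma$ be the set of continuous maps from the cone over $\mathcal B_k$ to $\mathcal H$ which extend $\sigma\mapsto w_\sigma$. For $\rho\in(\rho_-,\rho_+)$ put $\ell(\rho)=\inf_{\gamma\in\Gamma}\max J_\rho\circ\gamma$. Then $\ell(\rho)\geq-L$. Otherwise $\Pi\circ\Psi\circ\gamma$ would be defined on the whole cone for some $\gamma$, and $\mathcal B_k$ would be contractible by Step 3.

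We now use the argument of \cite{St}. The function $\ell$ is non-increasing; let $\rho$ be a point where it is differentiable. For small $\eps>0$ choose $\gamma\in\Gamma$ with $\max J_{\rho-\eps}\circ\gamma\leq\ell(\rho)+C\eps$. Each $w$ in the image of $\gamma$ with $J_\rho(w)\geq\ell(\rho)-\eps$ satisfies $J_{\rho-\eps}(w)-J_\rho(w)\leq(C+1)\eps$. Hence $\|w\|\leq R$, with $R$ independent of $\eps$.

Suppose that $\|\nabla J_\rho\|$ is bounded away from zero on $\{\|w\|\leq R+2\}$. Consider the normalized negative gradient flow, cut off outside this ball and below the level $\ell(\rho)-1$. It fixes all $w_\sigma$ and lowers $J_\rho$ at the points $w$ above by an amount independent of $\eps$. For small $\eps$ this contradicts the definition of $\ell(\rho)$. So $\nabla J_\rho\to0$ along a bounded sequence. By compactness of $w\mapsto G\nu_w$, the functional $J_\rho$ has a critical point.

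We obtain solutions to \eqref{E} with masses $\rho_j\to\rho_0$ and $\tau_j=\rho_j-\rho_0$. Since $\rho_0\notin\N$, Proposition \ref{prop compactness} gives a solution with $\tau=0$ and mass $\rho_0$.

\textit{Step 5. Condition (ii).} Let $\rho_0=k$ and $\Delta f<0$. By Step 4 there are solutions $\mu_j$ with $\tau=0$ and masses $\rho_j>k$ tending to $k$. Suppose that the second alternative of Proposition \ref{prop compactness} holds, and let $\mathcal K\subset\R^n\setminus\{0\}$ be a compact neighborhood of the points $y_i$. Lemma \ref{lemma BM}, H\"older's inequality and the decay of $e^{nf}$ give $\mu_j(\R^n\setminus\mathcal K)=O(E_j)$. Since $\mathcal L_f<0$ by \eqref{laplace gi}, Proposition \ref{prop expansion} yields $\rho_j<k$ for large $j$, a contradiction. So the first alternative holds.
\end{proof}

\section{Proof of Theorem \ref{thm nonexistence}}

\subsection{A criterion for non-existence}

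In this section $\tau=0$. We consider functions $f_M$ of the form \eqref{def f}, with admissible data depending on a large parameter $M$. We are also given points $a=a_M$ and $b=b_M$ such that $|a|$, $|b|$ and $|a-b|$ are comparable to $\sqrt M$. After adding a constant, $f_M(a)=0$. Constants $c,C>0$ do not depend on $M$.

\begin{proposition}\label{prop criterion}
Let $k\in\N$ and assume the following for large $M$.
\begin{enumerate}
\item[(H1)] $f_M(x)\leq C-c|x-a|^2$ for all $x\neq0$, and the functions $f_M(a+\cdot)$ are locally uniformly bounded. On $B_{2\ln M}(a)$ one has $\nabla^2f_M\leq-c\,\mathrm{Id}$ and $|\nabla f_M|\leq M$.
\item[(H2)] $f_M(b+\cdot)-f_M(b)\to g$ in $C^2_{\rm loc}(\R^n)$, and $\mathcal L_g>0$ at every equilibrium of $g$ with $k$ points.
\item[(H3)] For some fixed $R$, every solution to \eqref{E} of mass $k$ has mass at most $1/4$ outside $B_R(a)\cup B_R(b)$.
\end{enumerate}
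Then \eqref{E} has no solution of mass $k$ when $M$ is large.
\end{proposition}

\begin{proof}
Suppose that solutions $(\mu,E)$ exist along a sequence $M\to\infty$. We denote by $\eps_M$ various positive quantities which are $O(M^{-N})$ for every $N$. Integrating \eqref{E} over $B_1(a)$ and using \eqref{U bounds}, we get $E\leq M^C$. Split $\mu=\mu_a+\mu_b+\mu'$, where $\mu_a$ and $\mu_b$ are the restrictions to $B_{\ln M}(a)$ and $B_{R+1}(b)$. By (H1), (H3) and Lemma \ref{lemma BM} with $r=s=1$,
\begin{equation}\label{rest}
\mu'(\R^n)\leq\eps_ME\leq\eps_ME^{2/n}.
\end{equation}

\textit{Step 1. The mass near $b$.} The translate $\tilde\mu=\mu(b+\cdot)$ solves
\[ \tilde\mu=\tilde E\exp\big(n(f_M(b+\cdot)-f_M(b))+U_{\tilde\mu}\big),\qquad\tilde E\leq M^Ce^{nf_M(b)}E\leq\eps_ME\to0. \]
By Lemmas \ref{lemma BM} and \ref{lemma atoms}, a subsequence converges locally to a sum of $l\leq k$ unit point masses at distinct points. These lie in $\overline{B_R}$ by (H3). Proposition \ref{prop expansion} shows that they form an equilibrium of $g$ and that
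\[ \mu_b(\R^n)=l+(\kappa\mathcal L_g+o(1))\tilde E^{2/n}. \]
If $l=k$, this exceeds $k$ by (H2), which is impossible. Thus $l\leq k-1$, and \eqref{rest} gives
\begin{equation}\label{m lower}
m:=\mu_a(\R^n)\geq1-\eps_ME^{2/n}.
\end{equation}

\textit{Step 2. The variance near $a$.} Let $\bar x$ be the center of mass of $\mu_a$ and $V=\int|x-\bar x|^2\diff\mu_a$. We apply \eqref{poho} to a field which equals $x-\bar x$ on $B_{\ln M}(a)$, vanishes outside $B_{2\ln M}(a)$ and has bounded Lipschitz constant. Since $\int(x-\bar x)\diff\mu_a=0$, we have
\[ \int(x-\bar x)\cdot\nabla f_M\diff\mu_a\leq-cV,\qquad\left|\iint\frac{(x-\bar x)\cdot(x-y)}{|x-y|^2}\diff\mu_a(x)\diff\mu_b(y)\right|\leq\frac{CV}M, \]
by (H1) and $|a-b|\geq c\sqrt M$. The terms involving $\mu'$ are controlled by \eqref{rest}. We obtain $cV\leq m(1-m)+\eps_ME^{2/n}$. Together with \eqref{m lower}, this shows that
\[ m\geq1-\eta\quad\text{and}\quad V\leq\eta\qquad\text{for some }\eta=\eps_ME^{2/n}\to0. \]
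In particular $|\bar x-a|\leq R+1$, by (H3).

\textit{Step 3. Conclusion.} For $x\in B_{\sqrt\eta}(\bar x)$, Jensen's inequality gives
\[ \int\ln|x-y|^2\diff\mu_a(y)\leq m\ln(C\eta)\leq\ln\eta+C. \]
Using \eqref{U bounds} for $\mu-\mu_a$, we get $U_\mu(x)\geq-n\ln\eta-C\ln M$. Integrating \eqref{E} over this ball yields
\[ k\geq M^{-C}E\,\eta^{-n/2}=M^{-C}\eps_M^{-n/2}\to\infty, \]
a contradiction.
\end{proof}

In both constructions below, $q=-\iota|x|^2$ with $\iota=1$ in case (a) and $\iota=0$ in case (b). Moreover $\beta\to\infty$ with $M$, so that $k<\rho_*$. We write $x=(x_1,x')\in\R\times\R^{n-1}$.

The limit $g$ will be the sum of $-\frac B2x_1^2$, with $B>0$, and a function of $x'$. All its equilibria lie in the hyperplane $\{x_1=0\}$. Indeed, multiplying \eqref{equilibrium} by $(y_i\cdot e_1)e_1$ and summing gives
\[ -B\sum_i(y_i\cdot e_1)^2=2\sum_{i<l}\frac{((y_i-y_l)\cdot e_1)^2}{|y_i-y_l|^2}\geq0. \]

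\subsection{The case $k\leq3$}

For $T>0$ let $F(x)=\ln|x|-|x-Te_1|^2$. Its critical points are $t_\pm e_1$, where $t_\pm=\frac12(T\pm\sqrt{T^2+2})$. The Hessian there has the eigenvalue $-t_\pm^{-2}-2$ in the direction $e_1$ and $t_\pm^{-2}-2$ in the other directions. Since $t_+^{-2}<2<t_-^{-2}$, the point $t_+e_1$ is the non-degenerate global maximum and $t_-e_1$ is a saddle. Up to a constant, let
\[ f_M(x)=M\ln|x|-|x-T\sqrt Me_1|^2-\iota|x|^{-2},\qquad a=\sqrt Mt_+e_1,\quad b=\sqrt Mt_-e_1. \]
The first two terms equal $MF(x/\sqrt M)$ plus a constant. So (H1) holds, and the limit in (H2) is
\[ g(x)=\tfrac12\big(A|x'|^2-(A+4)x_1^2\big),\qquad A=t_-^{-2}-2. \]
Note that $A\to\infty$ as $T\to\infty$.

To prove (H3), use a partition of unity to construct a smooth field $Y$ with $Y\cdot\nabla F>0$ away from the critical points, such that $Y=x$ near $0$, $Y=-x$ near infinity and $Y=\nabla F$ near $t_\pm e_1$. The fields $X=\sqrt M\,Y(\cdot/\sqrt M)$ are uniformly Lipschitz and satisfy
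\[ X\cdot\nabla f_M\geq c\min\{M,|x-a|^2,|x-b|^2\}-C. \]
Here we used that $-\iota|x|^{-2}$ is radially non-decreasing. By \eqref{poho}, the $\mu$-integral of the minimum is bounded, and (H3) follows.

It remains to determine the sign of $\mathcal L_g$. Writing $y_i=\sqrt{2/A}\,z_i$, equation \eqref{equilibrium} becomes $z_i=\sum_{l\neq i}\frac{z_i-z_l}{|z_i-z_l|^2}$. By \eqref{laplace gi}, $\mathcal L_g$ is a positive multiple of
\[ \sum_iw_i\Big(s_i-\frac4{(n-2)A}\Big),\qquad w_i=e^{2|z_i|^2}\prod_{l\neq i}|z_i-z_l|^{-4},\quad s_i=1-\sum_{l\neq i}|z_i-z_l|^{-2}. \]
Summing the equations gives $\sum_iz_i=0$, and hence $\sum_{l\neq i}(|z_i-z_l|^{-2}-\frac1k)(z_i-z_l)=0$. If the points are affinely independent, it follows that $|z_i-z_l|^2=k$ for all $i\neq l$, and $s_i=1/k>0$.

Otherwise $k=3$ and the points lie on a line through $0$. The monic cubic $P$ with these zeros then satisfies $P''-2zP'+6P=0$, so the points are $0$ and $\pm\sqrt{3/2}$. The middle point has $(w_i,s_i)=(\frac{16}{81},-\frac13)$, and the outer ones have $(w_i,s_i)=(\frac{e^3}{81},\frac16)$. Thus
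\[ \sum_iw_is_i=\frac{e^3-16}{243}>0. \]
Up to isometry there are only finitely many configurations, so (H2) holds once $T$ is fixed large enough. Proposition \ref{prop criterion} now proves Theorem \ref{thm nonexistence} for $k\leq3$ and all $n\geq3$.

\subsection{The case $k\geq4$}

Here we replace the quadratic saddle by one with a very steep wall. Let $d=\lfloor(n-5)/4\rfloor\geq1$ and let $T_d$ be the Chebyshev polynomial of degree $d$. Define an even convex polynomial $\phi$ of degree $2d+2$ by
\[ \phi''=\tfrac18(1+T_d^2),\qquad\phi(0)=\phi'(0)=0. \]

\begin{lemma}\label{lemma wall}
Let $k\geq2$, $0<B\leq8$ and $g(x)=\phi(|x'|)-\frac B2x_1^2$. There is $n_0(k)$ such that, for $n\geq n_0(k)$, one has $\mathcal L_g>0$ at every equilibrium with $k$ points.
\end{lemma}

\begin{proof}
The points lie in $\{x_1=0\}$. Let $r_i=|y_i|$, with $r_1$ the largest. Multiplying \eqref{equilibrium} by $y_i$ and summing gives
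\begin{equation}\label{virial}
\sum_ir_i\phi'(r_i)=k(k-1).
\end{equation}
Since $\phi'(r)\geq r/8$ and $\phi'(1)\leq1/4$, it follows that $r_i\leq3k$, $0\leq\phi(r_i)\leq k^2$ and $|\nabla g(y_i)|\leq k^2$.

For $i\neq l$, let $e=(y_i-y_l)/|y_i-y_l|$. Sum the $e$-components of \eqref{equilibrium} over all points $y_j$ with $y_j\cdot e\geq y_i\cdot e$. The interactions among these points cancel, and the remaining ones are positive. Hence $2/|y_i-y_l|\leq k^3$. Thus the weights $e^{2g^{(i)}(y_i)}$ lie between two positive constants depending only on $k$. Since $\Delta g(y_i)\geq\phi''(r_i)-8$, \eqref{laplace gi} gives
\[ \mathcal L_g\geq c(k)\,\phi''(r_1)-C(k)\,n. \]

It suffices to show that $\phi''(r_1)\geq\frac14d^{3/2}$ for large $d$. Let $\eta=d^{-3/2}$, and recall that $\phi''$ increases on $[1,\infty)$. By \eqref{virial}, $r_1\phi'(r_1)\geq1$, so $r_1>1$. If $r_1\leq1+\eta$, then $\frac14\leq\phi'(r_1)-\phi'(1)\leq\eta\,\phi''(r_1)$. Otherwise
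\[ \phi''(r_1)\geq\tfrac18T_d(1+\eta)^2\geq\tfrac1{32}(1+\sqrt\eta)^{2d}, \]
which grows faster than any power of $d$.
\end{proof}

Fix $n\geq n_0(k)$. We now build this saddle into a coercive polynomial.

\textit{Step 1. The construction.} On the half-plane $s\geq0$ let
\[ H(t,s)=t-(t^2+s-1)^2. \]
This function has no critical point, since $H_s=0$ implies $H_t=1$. The critical points of $H(\cdot,0)$ solve $4t(t^2-1)=1$ and satisfy $-1<t_1<t_2<0$ and $1<t_3<2$. We have $H_s(t_i,0)=-1/(2t_i)$, and $H_{tt}(t_i,0)=4-12t_i^2$ is negative for $i=1,3$ and positive for $i=2$. Hence $(t_3,0)$ is the only global maximum, and
\begin{equation}\label{H max}
H(t,s)\leq H(t_3,0)-c\big((t-t_3)^2+s\big).
\end{equation}
The function $S:=H_t^2+sH_s^2$ vanishes only at the points $(t_i,0)$, and it is at least $c(t^2+s)^3$ for large $t^2+s$. Expanding it at its three zeros, we see that
\begin{equation}\label{S lower}
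S\geq c\big(\min_i(t-t_i)^2+s+s^2\big).
\end{equation}

Let $\Phi=2|t_1|\phi$, and regard $t,s$ as functions of $x$ through
\[ t=t_2+\frac{x_1}{\sqrt M},\qquad s=\frac{\Phi(|x'|)}M. \]
Then $p_M=MH(t,s)$ is a coercive polynomial of degree $4d+4\leq n-1$. Up to a constant, let
\[ f_M=p_M+(\ln M)\ln|x|-\iota|x|^{-2}. \]
Put $\zeta_i=\sqrt M(t_i-t_2)e_1$, $a=\zeta_3$ and $b=\zeta_1$; note that $\zeta_2=0$. We have
\[ p_M(\zeta_i+x)-p_M(\zeta_i)=\tfrac12H_{tt}(t_i,0)\,x_1^2-\frac{\Phi(|x'|)}{2t_i}+\frac{R_{i,M}(x)}{\sqrt M}, \]
with polynomials $R_{i,M}$ of bounded degree and bounded coefficients. Together with \eqref{H max} and $\Phi''\geq c$, this gives (H1). For $i=1$ the limit is the function $g$ of Lemma \ref{lemma wall}, with $B=12t_1^2-4$. So (H2) holds as well.

\textit{Step 2. Proof of (H3).} Consider the polynomial vector field $X=(\sqrt MH_t,\,H_s\,x')$, which vanishes at $0$. For $r=|x'|$ we have $r+\Phi'(r)\leq C(1+Ms)$ and $r\Phi'(r)\leq CMs$. Therefore
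\[ |DX|\leq C\big(1+t^2+s+\sqrt M|t|s\big)\leq C\big(1+\sqrt MS_0\big),\qquad S_0:=s+s^2+\big((|t|-2)^+\big)^2. \]
The function $S_0$ is convex in $x$, so on any segment it is bounded by the sum of its values at the endpoints. Also $S_0\leq CS$ by \eqref{S lower}. Hence \eqref{poho} gives, for every solution of mass $k$,
\begin{equation}\label{upper}
\int X\cdot\nabla f_M\diff\mu\leq C+C\sqrt M\int S\diff\mu.
\end{equation}

On the other hand, since $r\Phi'(r)\geq\Phi(r)\geq cr^2$,
\[ X\cdot\nabla p_M=MH_t^2+r\Phi'(r)H_s^2\geq\max\{MS,\,c|X|^2\}. \]
Outside $B_{\ln M}$ we have $|\nabla(f_M-p_M)|\leq2$, and so $X\cdot\nabla f_M\geq\frac12MS-C$. On $B_{\ln M}$,
\[ X=\big(H_{tt}(t_2,0)\,x_1,\ H_s(t_2,0)\,x'\big)+o(|x|) \]
uniformly as $M\to\infty$, and both coefficients are positive. Thus $X\cdot x\geq c|x|^2$ and $X\cdot\nabla f_M\geq MS+c\ln M$ there. Inserting these bounds into \eqref{upper}, we find for large $M$
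\[ \int MS\diff\mu+(\ln M)\,\mu(B_{\ln M})\leq C. \]
By \eqref{S lower}, $MS\geq c\dist(x,\{0,a,b\})^2$, and (H3) follows. Proposition \ref{prop criterion} completes the proof of Theorem \ref{thm nonexistence}. \qed

\end{document}
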